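\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{On the invariance of Frobenius manifolds from DGBV algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Zhou proved that a quasi-isomorphism of DGBV (differential
Gerstenhaber-Batalin-Vilkovisky) algebras identifies the associated formal
Frobenius manifolds. We give a short proof which makes no use of the gauge group.
Two normalized solutions of the Maurer-Cartan equation are joined by a polynomial
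path of solutions, and the potential, being a critical value, is constant along
the path. The same path gives the functorial property of the deformed
multiplications on cohomology.
\end{abstract}
\maketitle

In genus zero, mirror symmetry predicts that two Frobenius manifolds of very
different origins are isomorphic. On the $B$ side the Frobenius manifold comes from
the Kodaira-Spencer theory of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV}.
Barannikov-Kontsevich \cite{Bar-Kon} and Manin \cite{Man} showed that its
construction works for any DGBV algebra having a nice integral and satisfying an
analogue of the $\partial\bar{\partial}$-lemma. One chooses a normalized solution
$\Gamma$ of the Maurer-Cartan equation, and the potential $\Phi$ is the value of a
cubic functional at $\Gamma$.

Cao and Zhou proved that quasi-isomorphic DGBV algebras give the same formal
Frobenius manifold \cite[Theorem 3.2]{Cao-Zho1}. As they observed, a
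quasi-isomorphism carries normalized solutions to normalized solutions, so the whole
difficulty is to show that $\Phi$ does not depend on $\Gamma$. For this they set up
the gauge group and its action, construct a gauge transformation between any two
solutions (its existence was asserted in \cite{Bar-Kon}), and check term by term
that the gauge variation of $\Phi$ vanishes. Later work has placed the subject in
wider settings. Drummond-Cole and Vallette \cite{Dru-Val} obtain the Frobenius
structure by operadic homotopy transfer. Wen \cite{Wen} extends the theorem, under
additional assumptions, to commutative $BV_\infty$ algebras, by comparing the
semi-infinite variations of Hodge structures of a chosen solution and of its image.

Our idea is that gauge equivalence is more than one needs. The solutions are the
critical points of the cubic functional, so $\Phi$ is constant along \emph{any} path
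of solutions. Such a path is obtained by correcting the straight line between two
solutions order by order. The proof thus consists of one induction
({\em Proposition \ref{prop:path}}) and one differentiation
({\em Proposition \ref{prop:potential}}), and it starts from the axioms. It requires
no gauge action, no twisted differential and no choice of homotopy operator. The
result is {\em Theorem \ref{thm:main}}. In \S \ref{sec:functorial}, which is not
needed for that theorem, we use the same path to recover the functorial property
\cite[Theorem 3.1]{Cao-Zho1} for arbitrary homomorphisms.

The ingredients are classical, and only their use for this theorem is offered as new.
The variational description of $\Phi$ is due to \cite{BCOV, Bar-Kon}; see also
Losev-Shadrin \cite[Appendix A]{Los-Sha}. Our integrations by parts are of the kind
made in the appendix of \cite{Bar-Kon}. The induction is that of Tian \cite{Tia} and
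Todorov \cite{Tod} with one more parameter, and is an elementary relative of the
lifting theorems for Maurer-Cartan elements of Hinich \cite{Hin} and Getzler
\cite{Get}. That an action is constant on a path of its critical points is familiar
from Chern-Simons theory, and is used for superpotentials by Fukaya \cite{Fuk}.

\section{Paths of solutions to the Maurer-Cartan equation}
\label{sec:path}

Let $\bk$ be a graded commutative $\bQ$-algebra with unit. A {\em DGBV algebra} is a
graded commutative associative $\bk$-algebra $(\cA, \wedge)$ with unit, together with
odd $\bk$-linear operators $\delta$ and $\Delta$ subject to the following conditions.
The operator $\delta$ is a derivation,
$\delta^2 = \Delta^2 = \delta\Delta + \Delta\delta = 0$, and the bracket
$$[a \bullet b] = (-1)^{|a|}\big(\Delta(ab) - (\Delta a)b - (-1)^{|a|} a \Delta b\big)$$
satisfies
\begin{equation} \label{eqn:Leibniz}
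[a \bullet bc] = [a \bullet b]c + (-1)^{(|a|-1)|b|}\, b\,[a \bullet c].
\end{equation}
Here and below we write $ab$ for $a \wedge b$. A {\em homomorphism} is a homomorphism
of graded unital $\bk$-algebras commuting with $\delta$ and $\Delta$. We put
$H = H(\cA, \delta)$. As in \cite{Cao-Zho1}, every DGBV algebra is assumed to satisfy
\begin{equation} \label{eqn:ddbar}
\Img \Delta \cap \Ker \delta = \Img \delta\Delta = \Img \delta \cap \Ker \Delta.
\end{equation}

Let $\bt = (t^0, \dots, t^{n-1})$ be graded commuting indeterminates, and let $s$ be
one more even indeterminate. We work in the power series algebras $\cA[[\bt]]$ and
$\cA[s][[\bt]]$; in the latter, the coefficient of each monomial in $\bt$ is a
polynomial in $s$. Monomials are written on the right, products follow the Koszul sign
rule, and linear maps on $\cA$ act on the coefficients. Both are then DGBV algebras
satisfying (\ref{eqn:ddbar}). The word {\em order} always refers to the degree in
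$\bt$, and a dot denotes $\partial/\partial s$.

For an even element $\Gamma$ with $\Delta\Gamma = 0$ we have
$[\Gamma \bullet \Gamma] = \Delta(\Gamma^2)$, so the Maurer-Cartan equation reads
\begin{equation} \label{eqn:MC}
F(\Gamma) := \delta\Gamma + \tfrac{1}{2}\Delta(\Gamma^2) = 0.
\end{equation}

\begin{definition}
A {\em normalized solution} is a solution $\Gamma = \Gamma_1 + \Delta B \in \cA[[\bt]]$
of (\ref{eqn:MC}), where $\Gamma_1$ is even and linear in $\bt$ with coefficients in
$\Ker\delta \cap \Ker\Delta$, $B$ is odd, and $\Delta B$ has no terms of order less
than two. Its {\em class} is $[\Gamma_1] \in H[[\bt]]$.
\end{definition}

We will need the Bianchi identity in the following form.

\begin{lemma} \label{lm:Bianchi}
If $\Gamma$ is even and $\Delta\Gamma = 0$, then
$\delta F(\Gamma) = -\Delta(\Gamma F(\Gamma))$.
\end{lemma}

\begin{proof}
Taking $a = b = c = \Gamma$ in (\ref{eqn:Leibniz}) gives
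$\Delta(\Gamma^3) = 3\Gamma\Delta(\Gamma^2)$, and therefore
$\Delta(\Gamma\Delta(\Gamma^2)) = 0$. Hence
$\delta F(\Gamma) = -\Delta(\Gamma\,\delta\Gamma) = -\Delta(\Gamma F(\Gamma))$.
\end{proof}

\begin{proposition} \label{prop:path}
Let $\Gamma = \Gamma_1 + \Delta B$ and $\bar{\Gamma} = \bar{\Gamma}_1 + \Delta\bar{B}$
be normalized solutions with the same class. Then there is an odd
$B(s) \in \cA[s][[\bt]]$ such that $\Gamma(s) = \Gamma_1 + \Delta B(s)$ is a solution
of (\ref{eqn:MC}) with no term of order zero, and
$$B(0) = B, \qquad \Gamma(1) = \bar{\Gamma}, \qquad B(1) - \bar{B} \in \Img\delta.$$
\end{proposition}

\begin{proof}
By (\ref{eqn:ddbar}), $\bar{\Gamma}_1 - \Gamma_1 = \Delta\delta v$ for an even $v$ of
order one. Start with
$$B(s) = (1-s)B + s(\bar{B} + \delta v),$$
which has all the required properties except possibly (\ref{eqn:MC}). The error
$$F = F(\Gamma(s)) = \Delta\big(\tfrac{1}{2}\Gamma(s)^2 - \delta B(s)\big)$$
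lies in $\Img\Delta$ and vanishes at $s = 0$ and $s = 1$. Suppose that $F \neq 0$, and
let $F_m$ be its part of lowest order $m \geq 1$. Since $\Gamma(s)$ has no term of
order zero, Lemma \ref{lm:Bianchi} gives $\delta F_m = 0$. By (\ref{eqn:ddbar}), $F_m$
is then a polynomial in $s$ with coefficients in $\Img\delta\Delta$. It vanishes at $0$
and $1$, so
$$F_m = s(1-s)\,\delta\Delta u$$
for some odd $u \in \cA[s][[\bt]]$ homogeneous of order $m$. Replace $B(s)$ by
$B(s) - s(1-s)u$. This leaves $B(0)$ and $B(1)$ unchanged, and changes $F$ by $-F_m$
plus terms of higher order. Now repeat. Each order of $B(s)$ is corrected at most once,
so the process converges in $\cA[s][[\bt]]$, and in the limit $F = 0$.
\end{proof}

Incidentally, the same induction shows that normalized solutions exist. If
$\delta x = 0$, then $\Delta x = \Delta\delta w$ for some $w$ by (\ref{eqn:ddbar}), and
$x - \delta w$ is a representative of $[x]$ in $\Ker\delta \cap \Ker\Delta$. Form
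$\Gamma_1$ from such representatives, start with $B = 0$, and omit the factor $s(1-s)$.

\section{Integrals and invariance of the Frobenius manifold structure}
\label{sec:Frobenius}

We first recall the objects to be compared.

\begin{definition}
A $\bk$-linear map $\int: \cA \to \bk$ is an {\em integral} if
\begin{equation} \label{eqn:parts}
\int (\delta a) b = (-1)^{|a|+1}\int a\,\delta b, \qquad
\int (\Delta a) b = (-1)^{|a|}\int a\,\Delta b
\end{equation}
for homogeneous $a, b$. It is {\em nice} if the pairing $g([a],[b]) = \int ab$
identifies $H$ with its dual.
\end{definition}

The rules (\ref{eqn:parts}) remain valid for power series. The {\em potential} of a
normalized solution $\Gamma = \Gamma_1 + \Delta B$ is
\begin{equation} \label{eqn:potential}
\Phi_\Gamma = \int \Big(\frac{1}{6}\Gamma^3 - \frac{1}{2}\,\delta B\,\Delta B\Big)
\in \bk[[\bt]].
\end{equation}
Suppose that the integral is nice and that $H$ is free, with a homogeneous basis
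$e_0 = 1, e_1, \dots, e_{n-1}$ and dual coordinates $t^\alpha$. A normalized solution
is {\em universal} if its class is $\sum e_\alpha t^\alpha$. The formal Frobenius
manifold constructed from $\cA$ and such a $\Gamma$ is $(H, e_0, g, \Phi_\Gamma)$; see
\cite{Bar-Kon, Man} or \cite[Proposition 2.5]{Cao-Zho1}. These sources also require
that $t^0$ occur only in $\Gamma_1$, and they prove the WDVV equations for
$\Phi_\Gamma$. Neither that requirement nor those equations will be used here.

\begin{proposition} \label{prop:potential}
For any integral, normalized solutions with the same class have the same potential.
\end{proposition}

\begin{proof}
For odd $U$ and $V$, (\ref{eqn:parts}) gives
\begin{equation} \label{eqn:symmetric}
\int \delta U\,\Delta V = \int U\,\delta\Delta V
= -\int U\,\Delta\delta V = \int \delta V\,\Delta U.
\end{equation}
Join the two solutions $\Gamma$ and $\bar{\Gamma}$ by the path of Proposition
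\ref{prop:path}, and let $\Phi(s) \in \bk[s][[\bt]]$ be the expression
(\ref{eqn:potential}) formed from $\Gamma(s)$ and $B(s)$. Then $\Phi(0) = \Phi_\Gamma$.
Also $\Phi(1) = \Phi_{\bar{\Gamma}}$, because by (\ref{eqn:symmetric}) the integral
$\int \delta B\,\Delta B$ is unchanged when an element of $\Img\delta$ is added to $B$.
Along the path we have $\dot{\Gamma} = \Delta\dot{B}$ and
$\delta\Delta B = \delta\Gamma$, so (\ref{eqn:parts}) and (\ref{eqn:symmetric}) give
$$\dot{\Phi} = \frac{1}{2}\int (\Delta\dot{B})\,\Gamma^2 - \int \dot{B}\,\delta\Delta B
= -\int \dot{B}\,\Big(\frac{1}{2}\Delta(\Gamma^2) + \delta\Gamma\Big) = 0.$$
Since $\bk$ is a $\bQ$-algebra, $\Phi(0) = \Phi(1)$.
\end{proof}

\begin{definition}
A {\em quasi-isomorphism} of DGBV algebras with integrals is a homomorphism
$f: \cA \to \cA'$ with $\int' f(a) = \int a$ for all $a$, such that
$f_*: H \to H'$ is an isomorphism.
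\end{definition}

The compatibility with the integrals is implicit in \cite{Cao-Zho1} and is spelled out
in \cite[\S 4.5]{Cao-Zho2}. We can now prove the theorem of Cao and Zhou.

\begin{theorem} \label{thm:main}
Let $f: \cA \to \cA'$ be a quasi-isomorphism of DGBV algebras which satisfy
(\ref{eqn:ddbar}) and have nice integrals and free cohomology of finite rank. Let
$\Gamma$ and $\Gamma'$ be arbitrary universal normalized solutions for $\cA$ and
$\cA'$. Then $f_*$ is an isomorphism of the resulting formal Frobenius manifolds: it
preserves the unit and the metric, and $\Phi_\Gamma = \Phi_{\Gamma'} \circ f_*$.
Consequently, algebras connected by a chain of such quasi-isomorphisms, in either
direction, have isomorphic formal Frobenius manifolds.
\end{theorem}

\begin{proof}
As $f$ preserves the unit, the product and the integral, $f_*$ preserves $e_0$ and $g$.
A change of basis in $H'$ acts on $\Gamma'$ and on $\Phi_{\Gamma'}$ by the same linear
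substitution of variables, so we may use the basis $f_* e_\alpha$. Then
$f(\Gamma) = f(\Gamma_1) + \Delta f(B)$ is a normalized solution with the same class as
$\Gamma'$. By (\ref{eqn:potential}) and Proposition \ref{prop:potential},
$\Phi_\Gamma = \Phi_{f(\Gamma)} = \Phi_{\Gamma'}$.
\end{proof}

\section{Functorial property of the deformed multiplications}
\label{sec:functorial}

In this section there is no integral, and $H$ need not be free. Let $\cC$ be
$\cA[[\bt]]$ or $\cA[s][[\bt]]$, and let $\Gamma \in \cC \cap \Ker\Delta$ be an even
solution of (\ref{eqn:MC}) with no term of order zero. We use the standard consequences
of the axioms (see \cite[\S 5]{Man}) that
$\delta_\Gamma = \delta + [\Gamma \bullet \cdot]$ is a derivation of the product, that
$\delta_\Gamma^2 = \delta_\Gamma\Delta + \Delta\delta_\Gamma = 0$, and that
\begin{equation} \label{eqn:derivation}
\delta_\Gamma[a \bullet b]
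= [\delta_\Gamma a \bullet b] + (-1)^{|a|+1}[a \bullet \delta_\Gamma b].
\end{equation}
The next lemma is the usual formality argument \cite{DGMS, Bar-Kon, Man}.

\begin{lemma} \label{lm:acyclic}
The complex $(\Img\Delta, \delta_\Gamma)$ is acyclic, and the natural maps
$$(\cC, \delta_\Gamma) \longleftarrow (\Ker\Delta, \delta_\Gamma)
\longrightarrow (H(\cC, \Delta), 0)$$
are chain maps inducing isomorphisms on cohomology.
\end{lemma}

\begin{proof}
Let $y \in \Img\Delta$ and $\delta_\Gamma y = 0$. The part of $y$ of lowest order is
$\delta$-closed, so it equals $\delta\Delta u$ for some $u$ of that order. Then
$y - \delta_\Gamma\Delta u$ satisfies the same hypotheses and starts at a higher order.
Iterating, we get $y \in \delta_\Gamma(\Img\Delta)$. Thus $\Img\Delta$ is acyclic, and so
is $\cC/\Ker\Delta$, which $\Delta$ identifies with it up to the sign of the
differential. If $\Delta y = 0$, then $\delta_\Gamma y = \delta y + \Delta(\Gamma y)$
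lies in $\Img\Delta$ by (\ref{eqn:ddbar}), so the second map is a chain map. The long
exact sequences now give both isomorphisms.
\end{proof}

We obtain an isomorphism $\phi_\Gamma: H(\cC, \Delta) \to H(\cC, \delta_\Gamma)$, which
sends the $\Delta$-class of any $y \in \Ker\Delta \cap \Ker\delta_\Gamma$ to its
$\delta_\Gamma$-class. The case $\Gamma = 0$ identifies $H(\cC, \Delta)$ with
$H[[\bt]]$ or $H[s][[\bt]]$. The deformed multiplication of \cite{Cao-Zho1} is
$$a \wedge_\Gamma b = \phi_\Gamma^{-1}\big(\phi_\Gamma(a)\,\phi_\Gamma(b)\big).$$
By construction, homomorphisms which carry one solution to another commute with $\phi$,
and hence preserve these multiplications.

\begin{theorem} \label{thm:functorial}
Let $f: \cA \to \cA'$ be any homomorphism of DGBV algebras satisfying
(\ref{eqn:ddbar}). Let $\Gamma$ and $\Gamma'$ be normalized solutions for $\cA$ and
$\cA'$ such that $f_*$ maps the class of $\Gamma$ to that of $\Gamma'$. Then
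$$f_*(a \wedge_\Gamma b) = f_*(a) \wedge_{\Gamma'} f_*(b), \qquad a, b \in H[[\bt]].$$
\end{theorem}

\begin{proof}
This holds when $\Gamma' = f(\Gamma)$. It therefore suffices to show that two normalized
solutions in one algebra with the same class give the same multiplication. Join them by
the path of Proposition \ref{prop:path}, which we now denote by
$\Gamma \in \cC = \cA[s][[\bt]]$.

Differentiating (\ref{eqn:MC}) gives $\delta_\Gamma\dot{\Gamma} = 0$. Since
$\dot{\Gamma} \in \Img\Delta$, Lemma \ref{lm:acyclic} provides an odd
$\eta \in \Img\Delta$ with $\dot{\Gamma} = \delta_\Gamma\eta$. The operator
$\nabla = \partial_s + [\eta \bullet \cdot]$ is an even derivation of the product by
(\ref{eqn:Leibniz}). By (\ref{eqn:derivation}),
$$\nabla\delta_\Gamma - \delta_\Gamma\nabla
= [\dot{\Gamma} \bullet \cdot] - [\delta_\Gamma\eta \bullet \cdot] = 0,$$
so $\nabla$ acts as a derivation on $H(\cC, \delta_\Gamma)$. For $y \in \Ker\Delta$ we
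have $\nabla y = \dot{y} - \Delta(\eta y)$, whence
$\nabla\phi_\Gamma = \phi_\Gamma\partial_s$. It follows that $\partial_s$ is a
derivation of $\wedge_\Gamma$. If $a$ and $b$ are independent of $s$, then so is
$a \wedge_\Gamma b$. Evaluating at $s = 0$ and $s = 1$ finishes the proof.
\end{proof}

With a single variable $t$, this is \cite[Theorem 3.1]{Cao-Zho1}. Applied to universal
solutions, it shows that a homomorphism inducing an isomorphism on cohomology identifies
the deformed multiplications even when it does not preserve the integrals.

\end{document}
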